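\documentclass[10pt]{amsart}
\calclayout
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Cantor}{2^\omega}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dimH}{dim}
\title[A short proof of dimension-one cofinality]{A short proof that dimension one is cofinal in the $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D32; Secondary 68Q30}
\keywords{Kolmogorov complexity, $K$-degree, $C$-degree, effective Hausdorff dimension}
\begin{document}
\begin{abstract}
We give a short proof of Zhao's theorem that every sequence has an upper
bound of effective Hausdorff dimension one, simultaneously for
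$K$-reducibility and Turing reducibility. The construction also proves the
analogue for plain complexity, which Zhao conjectured.
\end{abstract}
\maketitle

\section{Introduction}

One way to measure how random an infinite binary sequence is, is to follow
the prefix-free Kolmogorov complexity $K$ of its initial segments. Two
sequences $A,B\in\Cantor$ can then be compared length by length:
\[
 A\leq_K B\quad\Longleftrightarrow\quad
 (\exists c)(\forall n)\ K(A\restr n)\leq K(B\restr n)+c.
\]
This preorder, studied by Downey, Hirschfeldt and LaForte~\cite{DHL},
induces the \emph{$K$-degrees}. Plain complexity $C$ gives $\leq_C$ and the
\emph{$C$-degrees} in the same way.

Upper bounds in the $K$-degrees can be hard to find. Miller and
Yu~\cite{MY08} showed that the two halves of a $1$-random sequence have none
in common, and only recently did Liu~\cite{Liu} prove that every $K$-degree
has a strict one. Miller and Nies~\cite[Question~9.8]{MN} asked whether
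every sequence lies $K$-below a $1$-random sequence. To our knowledge this
is open, although Barmpalias and Liu~\cite{BL} have refuted the
corresponding statement for the stronger $rK$-reducibility.

Zhao~\cite[Theorem~1.1]{Zhao} obtained a positive answer when randomness is
relaxed to having the largest possible effective Hausdorff dimension. This
dimension is given by $\dimH(X)=\liminf_n K(X\restr n)/n\leq1$;
see~\cite{Lutz,Mayordomo}.

\begin{theorem}[Zhao]\label{thm:main}
Given any $A\in\Cantor$, some $B\in\Cantor$ with $\dimH(B)=1$ satisfies both
$A\leq_K B$ and $A\leq_T B$.
\end{theorem}

Wang~\cite[Proposition~7.2]{Wang} has since applied this theorem to common
upper bounds. Our purpose is to give it a much shorter proof. With one more
counting argument, the proof also settles a conjecture from
\cite[Section~4.3]{Zhao}: the theorem holds with $\leq_C$ in place of
$\leq_K$ (Theorem~\ref{thm:plain}).

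The outline is Zhao's. We \emph{repair} a compressible part of a block of
$A$ by replacing it with a shortest conditional program and random padding.
A marker announces the repair, and an interval code rules out false markers.
The repair starts where complexity minus a linear function is largest, and
the assumption $\dimH(A)<1$ forces infinitely many repairs. Earlier
blockwise arguments include those of Doty~\cite{Doty} for compression and of
Greenberg, Miller, Shen and Westrick~\cite{GMSW} for raising dimension.

The difficulty is to keep $K(A\restr n)\leq K(B\restr n)+O(1)$ just after a
repair begins. Zhao does this by coding the source ahead of the output, with
a reserve that grows over time. That proof restarts the interval code with a
new measure after each repair, spreads the marker thinly over a bridge of
random bits, and decodes with a delay. Our observation is that \emph{the
padding of earlier repairs already pays for the beginning of the next one}.
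Source and output can therefore stay aligned. The interval code is used
once, before the construction, and the marker is a run of zeros at the end
of a block. All positions are chosen from $A$ alone, so a single relatively
random sequence supplies all the padding. This removes the reserve, the
bridge, the delayed and reverse decoders, both probabilistic lemmas, and the
proof that repairs fit.

Subsection~\ref{sec:prelim} collects the tools, and
Section~\ref{sec:construction} proves Theorem~\ref{thm:main}.
Section~\ref{sec:plain} treats plain complexity. No result of~\cite{Zhao} is
assumed.

\subsection{Preliminaries}\label{sec:prelim}

We abbreviate $X\restr n$ to $X_n$ and $X(m)\cdots X(n-1)$ to $X[m:n)$. The
cylinder above a word $\sigma$ is $[\sigma]$, the uniform measure is
$\lambda$, and logarithms are binary. Implicit constants may depend on the
sequences and procedures that have been fixed, but never on a word, a length
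or a block.

The following facts can be found in \cite{DH,Nies}. We have
$K(n)=O(\log(n+2))$ and $K(x)\leq|x|+O(\log(|x|+2))$. For each partial
recursive $f$,
\begin{equation}\label{eq:map}
 K(f(x,y))\leq K(x)+K(y)+O(1)
\end{equation}
whenever $f(x,y)$ is defined. The chain rule states that
\begin{equation}\label{eq:chain}
 K(x,y)=K(x)+K(y\mid x,K(x))+O(1).
\end{equation}
For every oracle $Z$, almost every $R$ is \emph{$1$-random relative to $Z$},
that is, $K^Z(R_u)\geq u-O(1)$ for all $u$.

If $m\leq n$, the numbers $m$ and $K(X_m)$ can be specified in
$O(\log(n+2))$ bits. So \eqref{eq:map} and \eqref{eq:chain} give
\begin{gather}
 -O(\log(n+2))\leq K(X_n)-K(X_m)\leq n-m+O(\log(n+2)),\label{eq:prefix}\\
 K(X_n\mid X_m)\leq K(X_n)-K(X_m)+O(\log(n+2)).\label{eq:conditional}
\end{gather}
By \eqref{eq:prefix}, dimension can be computed along the cubes:
$\dimH(X)=\liminf_j K(X_{j^3})/j^3$.

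Our first lemma is a routine use of the chain rule. It says that random bits
add nearly their full length to the complexity of any word that the oracle
can describe cheaply.

\begin{lemma}\label{lem:add}
Let $Z\geq_T\emptyset'$ and let $R$ be $1$-random relative to $Z$. For all
words $x$ and all $u$,
\[
 K(x,R_u)\geq K(x)+u-K^Z(x)-O(1).
\]
\end{lemma}
\begin{proof}
Since $Z$ computes $K(x)$ from $x$,
\[
 u-O(1)\leq K^Z(R_u)\leq K^Z(x)+K(R_u\mid x,K(x))+O(1).
\]
Now apply \eqref{eq:chain}.
\end{proof}

The second lemma is arithmetic coding, used as in \cite[Lemma~1.2]{Zhao}.

\begin{lemma}\label{lem:interval}
Let $P\subseteq\Cantor$ be closed, with $\lambda(P)\geq1/2$ and with the
reals $\lambda(P\cap[\sigma])$ recursive uniformly in $\sigma$. For every
$X$ there is $Y\in P$ such that $X\leq_K Y$, $X\leq_C Y$ and $X\leq_T Y$.
\end{lemma}
\begin{proof}
For each $n$, tile $[0,\lambda(P)]$ by closed intervals $J_\sigma$,
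$\sigma\in2^n$, of lengths $\lambda(P\cap[\sigma])\leq2^{-n}$, in
lexicographic order. Their endpoints are uniformly recursive, and
$J_\sigma=J_{\sigma0}\cup J_{\sigma1}$. Put
$x=\sum_iX(i)2^{-i-2}\in[0,1/2]$. If $J_\sigma$ has positive length and
contains $x$, the same is true of $J_{\sigma0}$ or $J_{\sigma1}$. Hence
there is $Y$ such that every $J_{Y_n}$ has positive length and contains $x$.
As $P$ is closed, $Y\in P$.

From $Y_n$ we can compute a rational $y$ with $|x-y|\leq2^{1-n}$. The
integer with binary numeral $X_n$ is within $1$ of $2^{n+1}x$, hence within
$5$ of $2^{n+1}y$. So $Y_n$ and four more bits effectively determine $X_n$,
which gives $X\leq_K Y$ and $X\leq_C Y$. Also $Y$ computes the real $x$, and
hence its binary expansion if $x$ is not dyadic. If $x$ is dyadic, $X$ is
recursive. In both cases $X\leq_T Y$.
\end{proof}

\section{Dimension-one upper bounds}\label{sec:construction}

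For $j\geq1$, \emph{block $j$} is the interval $[j^3,(j+1)^3)$. Put
$\ell_j=\lceil3\log(j+1)\rceil$. A block of a sequence is \emph{marked} if
its last $\ell_j$ bits are all zero. This event has measure at most
$(j+1)^{-3}$, and these bounds form an effectively convergent series with
sum below $1/2$. Thus Lemma~\ref{lem:interval} applies to the closed class
of sequences with no marked block. By transitivity, it suffices to prove
Theorem~\ref{thm:main} when \emph{$A$ has no marked block}.

Fix such an $A$. We may assume $\dimH(A)<1$, since otherwise $B=A$ works.
Fix an integer $k\geq2$ with $\dimH(A)<1-1/k$. Let $Z=A\oplus\emptyset'$,
and let $R$ be $1$-random relative to $Z$.

\subsection{Idea}

We copy $A$ into $B$, except that in some blocks we compress a final segment
and put the next unused bits of $R$ in the space saved. Away from these
repairs, $B_n$ determines $A_n$ and the part $R_u$ of $R$ used so far.

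Suppose a repair begins at $a$. We choose $a$ so that, over the next $t$
positions of the block, the complexity of $A$ rises to at most
$K(A_a)+t-t/u$. Meanwhile $B$ holds $A_a$, the $u$ old random bits, and $t$
new bits that are nearly incompressible. So $B$ is ahead by $u+t/u$, up to
an error term. The oracle $Z$ can find $a$ from $u$, and this makes the
error $O(\log(u+t))$ however large $a$ may be. Since
$u+t/u\geq\sqrt{u+t}$, the lead absorbs the error. As $u$ grows, the slope
$1-1/u$ tends to $1$, and this gives dimension one.

\subsection{Construction}

Start with $B_1=A_1$ and $u_1=k$. At stage $j\geq1$, write $N=j^3$,
$M=(j+1)^3$ and $u=u_j$. Let $a=a_j$ be the least integer $m\in[N,M]$ that
maximizes
\[
 K(A_m)-\Bigl(1-\frac1u\Bigr)m.
\]
Let $p$ be a shortest program for $A_M$ conditional on $A_a$, and let
\[
 r=M-a-|p|-3\ell_j.
\]
This number, which may be negative, is the room available for padding.

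If $r<j$, \emph{copy} the block: put $B[N:M)=A[N:M)$ and $u_{j+1}=u$.

If $r\geq j$, \emph{repair} the block: put $u_{j+1}=u+r$ and
\begin{equation}\label{eq:format}
 B[N:M)=A[N:a)\;\;R[u:u+r)\;\;p\;\;\bar a\;\;\bar r\;\;0^{\ell_j},
\end{equation}
where $\bar a$ and $\bar r$ are the $\ell_j$-bit numerals of $a$ and $r$.
They exist because $a,r<M\leq2^{\ell_j}$, and the right side has length
$M-N$ by the definition of $r$.

This defines $B$. The sequences $(a_j)$ and $(u_j)$ do not depend on $R$ and
are recursive in $Z$. At every stage, \eqref{eq:conditional} applied to
$|p|=K(A_M\mid A_a)$ gives
\begin{equation}\label{eq:room}
 K(A_M)+r\geq K(A_a)+(M-a)-O(\log M).
\end{equation}

\subsection{Verification}

Call a length $n$ in block $j$ \emph{ordinary} if the block is copied or
$n\leq a_j$. In particular, every $j^3$ is ordinary.

\begin{lemma}\label{lem:decode}
One partial recursive function maps $B_n$ to $(A_n,R_{u_j})$ for every $j$
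and every ordinary $n$ in block $j$. Consequently $A\leq_T B$.
\end{lemma}
\begin{proof}
Begin with the pair $(A_1,R_k)$, which is built into the procedure, and read
the complete blocks of the input in order. Since $A$ has no marked block, a
block of $B$ is marked exactly when it was repaired. Append an unmarked
block to the current prefix of $A$. In a marked block, read $a$ and $r$ from
their fixed positions; they locate every field of \eqref{eq:format}. The
first field extends $A_N$ to $A_a$, the second extends $R_u$ to $R_{u+r}$,
and running $p$ on $A_a$ gives $A_M$. Finally, append the incomplete last
block to the prefix of $A$. This is correct because $n$ is ordinary.
\end{proof}

Since $K^Z(A_n)=O(\log(n+2))$, Lemmas~\ref{lem:decode} and~\ref{lem:add}
give
\begin{equation}\label{eq:endpoint}
 K(B_{j^3})\geq K(A_{j^3})+u_j-O(\log(j+1)).
\end{equation}

\begin{lemma}\label{lem:domination}
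$A\leq_K B$.
\end{lemma}
\begin{proof}
At ordinary lengths, $K(A_n)\leq K(B_n)+O(1)$ by Lemma~\ref{lem:decode}. So
let block $j$ be repaired, use the notation of stage $j$, and let $n=a+t$
with $0<t<M-a$. We claim that
\begin{equation}\label{eq:growth}
 K(B_n)\geq K(A_a)+u+t-O(\log(u+t)).
\end{equation}

First suppose $t\leq r$, so that $B_n=B_a\,R[u:u+t)$. From $B_n$ and $t$ we
obtain $(A_a,R_{u+t})$ by splitting off the last $t$ bits and decoding
$B_a$. Hence
\[
 K(B_n)\geq K(A_a,R_{u+t})-O(\log(t+2)).
\]
Moreover, $j$ is the only index with $u_j=u<u_{j+1}$. So $Z$ computes $A_a$
from $u$, and $K^Z(A_a)=O(\log u)$. Lemma~\ref{lem:add} now gives
\eqref{eq:growth}.

Next suppose $t>r$. Using \eqref{eq:prefix}, then \eqref{eq:endpoint} for
$j+1$, and then \eqref{eq:room}, we get
\begin{align*}
 K(B_n)&\geq K(B_M)-(M-n)-O(\log M)\\
 &\geq K(A_M)+u+r-(M-n)-O(\log M)\\
 &\geq K(A_a)+u+t-O(\log M).
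\end{align*}
Here $t>r\geq j$, so $M\leq t^3$, and \eqref{eq:growth} follows again.

The choice of $a$ gives $K(A_n)\leq K(A_a)+t-t/u$. Put $v=u+t/u\geq2$ and
note that $u+t\leq v^2$. By \eqref{eq:growth},
\[
 K(B_n)-K(A_n)\geq v-O(\log v),
\]
which is bounded below by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:decode} and~\ref{lem:domination}, only the dimension of
$B$ is left to compute. Put $G_j=K(A_{j^3})+u_j$ and
$g=\liminf_jG_j/j^3$. By \eqref{eq:endpoint}, $\dimH(B)\geq g$.

At stage $j$ we have $u_{j+1}\geq u_j+r-j$, whether the block is copied or
repaired. The choice of $a$ gives $K(A_a)\geq K(A_N)+(1-1/u_j)(a-N)$. With
\eqref{eq:room}, these inequalities yield
\[
 G_{j+1}\geq K(A_a)+(M-a)+u_j-O(j)
 \geq G_j+\Bigl(1-\frac1{u_j}\Bigr)(M-N)-O(j).
\]
Fix $i\geq1$ and sum over $i\leq j<J$. As $(u_j)$ is nondecreasing, we
obtain $G_J\geq(1-1/u_i)(J^3-i^3)-O(J^2)$. Thus
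\[
 g\geq1-\frac1{u_i}\qquad\text{for every }i\geq1.
\]
If $(u_j)$ were bounded, we would have $\dimH(A)=g\geq1-1/k$, contrary to
the choice of $k$. So $u_i\to\infty$, whence $g\geq1$ and $\dimH(B)=1$.
\end{proof}

\section{Plain complexity and a further question}\label{sec:plain}

The exact chain rule \eqref{eq:chain} fails for $C$, but the proof above can
afford an error $O(\log(u+2))$ in Lemma~\ref{lem:add}. The counting argument
of Kolmogorov and Levin for symmetry of information~\cite{ZL} achieves this
precision. We use the plain form of \eqref{eq:map}, namely
\begin{equation}\label{eq:plainmap}
 C(f(x,y))\leq C(x)+K(y)+O(1).
\end{equation}

\begin{lemma}\label{lem:plainadd}
Let $Z\geq_T\emptyset'$ and let $R$ be $1$-random relative to $Z$. For all
words $x$ and all $u$,
\[
 C(x,R_u)\geq C(x)+u-K^Z(x)-O(\log(u+2)).
\]
\end{lemma}
\begin{proof}
Put $c=C(x,R_u)$, $S=\{\rho\in2^u:C(x,\rho)\leq c\}$ and
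$h=\lfloor\log|S|\rfloor\leq u$. The oracle $Z$ computes $S$ from $x$, $u$
and the integer $c-C(x)$, whose absolute value is $O(u+1)$ by
\eqref{eq:plainmap}. Describing $R_u$ by its index in $S$ gives
\[
 u-O(1)\leq K^Z(R_u)\leq K^Z(x)+h+O(\log(u+2)).
\]
Fewer than $2^{c+1}$ pairs have plain complexity at most $c$. So fewer than
$2^{c+1-h}$ words are the first coordinate of at least $2^h$ such pairs.
These words include $x$ and can be enumerated from $c$ and $h$. Describe $x$
by a self-delimiting code for $h$, followed by its index in this enumeration
written in exactly $c+1-h$ bits. The length of the index reveals $c$, so
\[
 C(x)\leq c-h+O(\log(u+2)).
\]
Adding the two displayed inequalities proves the lemma.
\end{proof}

\begin{theorem}\label{thm:plain}
Given any $A\in\Cantor$, some $B\in\Cantor$ with $\dimH(B)=1$ satisfies both
$A\leq_C B$ and $A\leq_T B$.
\end{theorem}
\begin{proof}
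Lemma~\ref{lem:interval} covers $\leq_C$, so the reductions at the start of
Section~\ref{sec:construction} still apply. Run the construction with one
change: let $a$ maximize $C(A_m)-(1-1/u)m$. The sequences $(a_j)$ and
$(u_j)$ remain recursive in $Z$, and Lemma~\ref{lem:decode}, \eqref{eq:room}
and \eqref{eq:endpoint} hold as before. On words of length at most $M$, the
complexities $C$ and $K$ differ by $O(\log M)$. The error $O(j)$ in the
estimate for $G_{j+1}$ absorbs this difference, so $\dimH(B)=1$.

Lemma~\ref{lem:decode} gives $A\leq_T B$, and $C(A_n)\leq C(B_n)+O(1)$ at
ordinary lengths. Inside a repair, \eqref{eq:growth} holds with $C$ in place
of $K$. For $t\leq r$, use \eqref{eq:plainmap} and Lemma~\ref{lem:plainadd}
instead of \eqref{eq:map} and Lemma~\ref{lem:add}. For $t>r$, the original
computation applies, and passing from $K$ to $C$ costs
$O(\log M)=O(\log t)$. The new choice of $a$ gives
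$C(A_n)\leq C(A_a)+t-t/u$, so again $C(B_n)-C(A_n)\geq v-O(\log v)$ with
$v=u+t/u$.
\end{proof}

The two constructions may start their repairs at different points, so the
argument leaves the following open.

\begin{question}
Is there, for every $A$, a single $B$ of effective Hausdorff dimension one
with $A\leq_K B$ and $A\leq_C B$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BL}
G.~Barmpalias and L.~Liu, \emph{Martin-L\"of randomness and
rK-reducibility}, preprint, 2026, arXiv:2610.39174.

\bibitem{Doty}
D.~Doty, \emph{Every sequence is decompressible from a random one}, Logical
Approaches to Computational Barriers, Lecture Notes in Comput. Sci.,
vol.~3988, Springer, 2006, pp.~153--162.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic Randomness and
Complexity}, Springer, 2010.

\bibitem{DHL}
R.~G. Downey, D.~R. Hirschfeldt and G.~LaForte, \emph{Randomness and
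reducibility}, J. Comput. System Sci. \textbf{68} (2004), 96--114.

\bibitem{GMSW}
N.~Greenberg, J.~S. Miller, A.~Shen and L.~B. Westrick, \emph{Dimension 1
sequences are close to randoms}, Theoret. Comput. Sci. \textbf{705} (2018),
99--112.

\bibitem{Liu}
L.~Liu, \emph{There is no maximal $K$-degree}, preprint, 2026,
arXiv:2609.11054.

\bibitem{Lutz}
J.~H. Lutz, \emph{The dimensions of individual strings and sequences},
Inform. and Comput. \textbf{187} (2003), 49--79.

\bibitem{Mayordomo}
E.~Mayordomo, \emph{A Kolmogorov complexity characterization of constructive
Hausdorff dimension}, Inform. Process. Lett. \textbf{84} (2002), 1--3.

\bibitem{MN}
J.~S. Miller and A.~Nies, \emph{Randomness and computability: open
questions}, Bull. Symbolic Logic \textbf{12} (2006), 390--410.

\bibitem{MY08}
J.~S. Miller and L.~Yu, \emph{On initial segment complexity and degrees of
randomness}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3193--3210.

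\bibitem{Nies}
A.~Nies, \emph{Computability and Randomness}, Oxford University Press, 2009.

\bibitem{Wang}
Y.~Wang, \emph{Incompatibility and the existential theory of the
$K$-degrees}, preprint, 2026, arXiv:2611.38265.

\bibitem{Zhao}
X.~Zhao, \emph{Effective Hausdorff dimension one is cofinal in the
$K$-degrees}, preprint, 2026, arXiv:2611.01421.

\bibitem{ZL}
A.~K. Zvonkin and L.~A. Levin, \emph{The complexity of finite objects and the
development of the concepts of information and randomness by means of the
theory of algorithms}, Russian Math. Surveys \textbf{25} (1970), no.~6,
83--124.

\end{thebibliography}
\end{document}
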